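# Quantum Key Distribution at the Spatial-Multiplexing Limit Using Precoded Focused Beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial multiplexing can multiply the key rate of a near-field free-space QKD link by at most the Fresnel number product $D_{\rm f}$. Focused beam arrays with pixelated detectors have been proposed as a simple way to obtain part of this gain. We prove that the existing designs lose a constant fraction of it, and that adding two fixed phase plates at the receiver recovers all of it as $D_{\rm f}$ grows. Linear precoding of the beam amplitudes cancels the cross-talk exactly and preserves security. The full gain is also asymptotically attainable in Kolmogorov turbulence, with adaptation at the transmitter only. Over a 1 km vacuum link with 157 cm² apertures at 1.55 μm, our architecture exceeds ideally sorted azimuthal Laguerre-Gauss modes by at least 2.5 dB.

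## I. Introduction

The key rate of a single optical mode is capped by its transmissivity [1], so fast quantum key distribution (QKD) requires many modes. A free-space link of length $L$, with wavelength $\lambda$ and aperture areas $A_{\rm t}$ and $A_{\rm r}$, has about $D_{\rm f}=A_{\rm t}A_{\rm r}/(\lambda L)^2$ nearly lossless spatial modes when $D_{\rm f}\gg1$ [2]. These eigenmodes are hard to generate and separate. In turbulence they also change with time [3].

Bash, Chandrasekaran, Shapiro and Guha [4] proposed instead an overlapping Gaussian beam array (OGBA), in which each beam runs decoy-state BB84 [5] with one pixel of a detector array. They found numerically that it trails ideally sorted azimuthal Laguerre-Gauss (LG) modes by at most 6.3 dB. He, Guha, Shapiro and Bash [6] gave the most complete subsequent analysis that we know of. They used flat-top beams with individually optimized powers, and again found a penalty relative to orthogonal modes in vacuum. For turbulence they inserted average transmissivities and cross-talks into the rate formula, noting that this does not give a rigorous lower bound. Two questions remain:

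1. Can a focused beam array reach the rate of the best mode set?
2. Can such a rate be guaranteed in turbulence with a receiver that does not adapt?

We answer both affirmatively in the limit of large $D_{\rm f}$, and give explicit bounds at finite $D_{\rm f}$. At the 1 km geometry of [4], the comparison with azimuthal LG modes is reversed.

Our architecture combines two existing ideas. The first is the fan-out grating and phase corrector with which O'Sullivan *et al.* [7] and Mirhosseini *et al.* [8] sharpened the output of an orbital-angular-momentum sorter. We use these two plates without the sorter's log-polar optics. The second is zero-forcing precoding with user selection, which is standard in multi-antenna radio [9]. The closest optical scheme is the multiprobe time reversal of Zhou *et al.* [10], which was proposed for multiplexed QKD and leaves residual cross-talk when the apertures clip the beams. Our contributions are the achievable rates with hard apertures, their asymptotic optimality, the turbulence guarantee, and the upper bounds on the earlier beam arrays.

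Section II sets up the model and the multiplexing limit. Section III bounds the earlier systems. Sections IV and V analyze the precoded array in vacuum and in turbulence. Section VI collects the results, and Section VII discusses them. All numbers are evaluations of closed-form bounds.

## II. Parallel Channels and the Degrees of Freedom of the Link

Let Alice and Bob have hard square apertures of side $l$. We use the transverse coordinates $\mathbf u=\boldsymbol\rho/l$ at Alice and $\mathbf x=\boldsymbol\rho' l/(\lambda L)$ at Bob. Alice's aperture is then $U=[-\frac12,\frac12]^2$, and Bob's is a square $A$ of side $d=\sqrt{D_{\rm f}}$. After lenses remove the quadratic phases, paraxial vacuum propagation of either polarization is

$$
(T\Phi)(\mathbf x)=1_A(\mathbf x)\int_U e^{2\pi i\mathbf x\cdot\mathbf u}\,\Phi(\mathbf u)\,\mathrm d^2\mathbf u . \tag{1}
$$

The operator and Frobenius norms satisfy $\|T\|\le1$ and $\|T\|_F^2=D_{\rm f}$, and this is true for any aperture shapes [2,11]. As in [4,6], we neglect extinction, take the optics to be lossless, and study asymptotic key rates.

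Let $h_2$ be the binary entropy and $C(z)=1-h_2\big(\frac{1-z}2\big)$. With transmissivity $\eta$, visibility $V$ and no noise clicks, decoy-state BB84 yields [5,12]

$$
r(\eta)=\max_{\mu\ge0}\left\{\eta\mu e^{-\mu}C(V_1)-(1-e^{-\eta\mu})\,[1-C(V)]\right\} \tag{2}
$$

bits per pulse, where $\mu$ is the pulse intensity. The single-photon visibility is $V_1=V$ in the standard formula and $V_1=1$ in [4]. Everything below holds for both choices. The expression in braces is convex in $\eta$ and vanishes at $\eta=0$. Hence $r$ is convex, continuous and nondecreasing, and $r(\eta)\le\eta\, r(1)$.

A multiplexed system runs one instance of the protocol for each pair $(\zeta_j,\Pi_j)$. Here the $\zeta_j$ are unit-norm input modes, and the $\Pi_j$ project onto mutually orthogonal sets of received modes. We define the *multiplexing gain* $M$ as the total key per pulse slot divided by $r(1)$.

Following [4,6], we count cross-talk as dark clicks. Suppose that a channel has transmissivity $\eta$ and receives at least $\xi\mu$ cross-talk photons on average, where $\eta+\xi\le1$. Appendix D shows that its rate obeys

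$$
R\le r(1)\,\frac{\eta^2}{\eta+\xi}\le r(1)\,\eta . \tag{3}
$$

Since $\eta_j=\|\Pi_jT\zeta_j\|^2\le\|\Pi_jT\|_F^2$, every multiplexed system satisfies

$$
M\le S\equiv\sum_j\eta_j\le D_{\rm f}. \tag{4}
$$

This limit covers the complete LG, Hermite-Gauss and prolate spheroidal mode sets.

In the other direction, convexity shows that $N^2$ noiseless channels, some of which may have $\eta_j=0$, achieve

$$
M\ge N^2\,r(S/N^2)/r(1). \tag{5}
$$

Our lower bounds omit detector dark clicks, on which the rate depends continuously. Our upper bounds hold with or without them.

## III. Limits of Azimuthal LG Modes and Bare Pixel Arrays

### A. Azimuthal modes and hard-pupil circular apertures

Azimuthal modes are known to use only a small part of a link's degrees of freedom [13]. We need an explicit bound.

For circular apertures, $T$ acts on fields of azimuthal index $m$ through the kernel $cJ_m(ctt')$ on $L^2([0,1],t\,\mathrm dt)$, up to a phase, where $c=2\sqrt{D_{\rm f}}$. Whatever its radial profile, a mode of index $m$ therefore has transmissivity at most $\min(1,q_m)$, where

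$$
q_m=q_{-m}=c^2\int_0^1\!\!\int_0^1J_m(ctt')^2\,tt'\,\mathrm dt\,\mathrm dt' .
$$

Neumann's addition theorem gives $\sum_m2^mJ_m(z)^2=I_0(z/\sqrt2)$. Integrating the power series of $I_0$ term by term yields $\sum_m2^mq_m=2[I_0(\sqrt{2D_{\rm f}})-1]$. For any integer $m_0\ge1$, we bound the modes with $|m|<m_0$ by 1 and the others by $q_m$:

$$
M_{\rm az}\le 2m_0-1+2^{2-m_0}I_0\big(\sqrt{2D_{\rm f}}\big). \tag{6}
$$

Taking $m_0=\lceil\sqrt{2D_{\rm f}}/\ln2\rceil+1$ and using $I_0(z)\le e^z$ gives $M_{\rm az}\le4.1\sqrt{D_{\rm f}}+5$.

### B. Gaussian beams on bare pixels

In the OGBA, equal-intensity translates of one spot $\psi$ are centered on square pixels of side $p$ that tile $A$. We normalize $\|\psi\|_2=1$, since clipping loss at Alice only lowers the bound (3). Then $|\psi(\mathbf x)|\le|\psi(\mathbf 0)|\le1$.

Garsia, Rodemich and Rumsey [14] showed that a continuous positive-definite function $f$ supported in $[-1,1]$ with $f(0)=1$ has $\int|f|^2\le0.68699$. Applied to autocorrelations, this says that the Fourier transform of a unit-norm function on $[-\frac12,\frac12]$ has $\|\cdot\|_4^4\le0.68699$. The Gaussian spot factors over the two axes, so $\|\psi\|_4^4<0.472$. By the Cauchy-Schwarz inequality, every pixel has

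$$
\eta^2\le0.472\,p^2 .
$$

There are three cases.

- If $|\psi(\mathbf 0)|^2\le0.472$, then $S\le0.472D_{\rm f}$.
- If $p\ge2$, there are at most $(d/2+2)^2$ pixels, which is less than $0.472D_{\rm f}$ for large $d$.
- Otherwise $p<2$, and the Gaussian's width at Alice is bounded below by an absolute constant. Integration by parts shows that each factor of $\psi$ is $O(1/|x|)$, uniformly in that width. Pixels farther than $\sqrt d$ from the edge of $A$ thus have $\eta+\xi\ge1-O(d^{-1/2})$, and we apply (3) to them. The remaining pixels contribute at most their area, which is $O(d^{3/2})$.

Therefore, uniformly in the beam width, pixel size and intensity,

$$
M_{\rm OGBA}\le(0.472+o(1))\,D_{\rm f}. \tag{7}
$$

### C. Flat-top beams with unequal powers

Let $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$ and $e_k(p)=\int_{(k-1/2)p}^{(k+1/2)p}\operatorname{sinc}^2x\,\mathrm dx$. The $n\times n$ flat-top array of [6] has $p=d/n$ and $\eta=e_0(p)^2$, so

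$$
M_{\rm FT}\le n^2e_0(p)^2=D_{\rm f}\,[e_0(p)/p]^2 . \tag{8}
$$

For $p\ge0.65$ this is below $0.8D_{\rm f}$, because $e_0(0.65)<0.5807$, the ratio $e_0/p$ decreases up to $p=2$, and it is at most $\frac12$ thereafter.

For $p<0.65$ we use the cross-talk between adjacent pixels, which is $e_1/e_0$ times the signal transmissivity. This ratio decreases with $p$, since $-x(\ln\operatorname{sinc}x)'$ increases on $(0,1)$. It is $0.277$ at $p=0.65$, so it exceeds $\frac14$. By (3), two adjacent pixels with intensities $\mu$ and $\mu'$ contribute to $M$ at most

$$
\eta\max\Big(\eta,\frac{\mu}{\mu+\mu'/4}\Big)+\eta\max\Big(\eta,\frac{\mu'}{\mu'+\mu/4}\Big)\le1.6\,\eta .
$$

Here we used $\eta\le p^2<0.6$ and the fact that the two fractions sum to at most $1.6$. Pairing the pixels shows that, for every power allocation,

$$
M_{\rm FT}\le0.8D_{\rm f}+1 . \tag{9}
$$

## IV. Precoded Beam Array and Hard-Pupil Square Apertures

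### A. Transmitter

Let $N=\lfloor d\rfloor$, and center $A$ on the grid $\mathcal N=\{1,\dots,N\}^2$. Alice uses the flat-top focused beams $\Phi_{\mathbf n}(\mathbf u)=e^{-2\pi i\mathbf n\cdot\mathbf u}$, $\mathbf n\in\mathcal N$, which are the wide-beam limit of the OGBA. They are orthonormal, and they produce the spots $s_{\mathbf n}(\mathbf x)=\operatorname{sinc}(x_1-n_1)\operatorname{sinc}(x_2-n_2)$. All beams come from one laser.

Bob's pixel $\mathbf m$ is a single-mode fiber that accepts the pupil-plane mode $g_{\mathbf m}$. The link is described by the amplitude matrix $H_{\mathbf{mn}}=\langle g_{\mathbf m},T\Phi_{\mathbf n}\rangle$.

Choose a set $\mathcal J$ of pixels whose rows $H_{\mathcal J}$ are linearly independent, and put $K_{\mathcal J}=H_{\mathcal J}H_{\mathcal J}^\dagger$. Let $\zeta_j$ be the unit-norm combination of beams whose coefficients are proportional to column $j$ of $H_{\mathcal J}^\dagger K_{\mathcal J}^{-1}$. This mode delivers no light to any other pixel of $\mathcal J$. It reaches pixel $j$ with transmissivity

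$$
\eta_j=\frac1{(K_{\mathcal J}^{-1})_{jj}},\qquad\text{so that}\qquad S\ge\frac{|\mathcal J|^2}{\operatorname{tr}K_{\mathcal J}^{-1}} . \tag{10}
$$

In each slot, Alice draws a polarization amplitude vector $\alpha_j$ independently for every $j\in\mathcal J$, with its own bit, basis, decoy intensity and random phase. She then sets the beam modulators to emit the coherent state with field $\sum_j\alpha_j\zeta_j$. The precoding is a classical computation of modulator settings.

### B. Security

The modes $\zeta_j$ are not orthogonal, so security needs an argument. Suppose that the single-channel protocol is composably $\epsilon$-secure against general attacks [15].

Fix $j$. Alice's state is obtained by placing $|\alpha_j\rangle$ in the mode $\zeta_j$ and then displacing the field by $\sum_{i\ne j}\alpha_i\zeta_i$. Neither operation depends on $\alpha_j$. An adversary attacking a stand-alone instance $j$ could perform both operations herself, and could also run Bob's optics and all the other instances. Key $j$ is therefore $\epsilon$-secure even against someone who holds every other key.

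Let $\rho$ be the final state of all the keys and Eve, and let $\mathcal I_j$ be the quantum operation that replaces key $j$ by an ideal key of the same length. We have just shown that $\rho$ and $\mathcal I_j\rho$ are within trace distance $\epsilon$. Contractivity and the triangle inequality put $\rho$ within $|\mathcal J|\epsilon$ of $\prod_j\mathcal I_j\rho$. The keys are thus jointly secure, and their rates add.

The argument allows any unit vectors $\zeta_j$ that are chosen independently of the $\alpha_j$. An incorrect estimate of $H$ can therefore lower the rate, but it cannot compromise the key.

### C. Receivers

In vacuum the problem factors over the two axes. For the rest of this section, $H$, $s_n$ and $g_m(x)=g(x-m)$ denote the one-dimensional factors. Using all pixels in (10) gives

$$
S\ge N^4/\|H^{-1}\|_F^4 . \tag{11}
$$

Let $G$ be the complex conjugate of the Fourier transform of $g$. It is positive on $[-\frac12,\frac12]$ for all our receivers. If Bob's aperture were unlimited, $H$ would equal the Toeplitz matrix

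$$
\mathsf G_{mn}=\int_{-1/2}^{1/2}G(u)\,e^{2\pi i(m-n)u}\,\mathrm du .
$$

Its eigenvalues are $\int G|v_i|^2$, where the $v_i$ are the trigonometric polynomials formed from its orthonormal eigenvectors. Since $\sum_i|v_i(u)|^2=N$, Jensen's inequality gives

$$
\|\mathsf G^{-1}\|_F^2\le N\gamma,\qquad\gamma\equiv\int_{-1/2}^{1/2}G(u)^{-2}\,\mathrm du . \tag{12}
$$

*Lenslet receiver.* Each unit cell holds a lenslet that feeds only its own fiber. We take the fiber's Gaussian mode, referred to the lenslet, so that $g(x)=(8/\pi)^{1/4}e^{-4x^2}$ for $|x|\le\frac12$ and $g=0$ elsewhere. The truncation accounts for coupling loss. These modes lie inside $A$, so $H=\mathsf G$. Appendix B shows that $1/\gamma>0.696$. Hence, for every $D_{\rm f}\ge1$,

$$
S\ge0.484\,N^2 . \tag{13}
$$

*Two-plate receiver.* Bob places a unit-period phase grating, with transmission $\sum_kc_ke^{2\pi ikx}$, in his pupil. In the focal plane of a following lens, a second plate applies the phase $-\arg c_k$ to the spatial frequencies $|f-k|<\frac12$. Another lens images the pupil onto a fiber array with modes $w(x-m)$, whose spectrum is

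$$
\hat w(f)=e^{-f^2/4\sigma^2}\Big[\sum_ke^{-(f+k)^2/2\sigma^2}\Big]^{-1/2}. \tag{14}
$$

These modes are orthonormal because $\sum_k\hat w(f+k)^2=1$. For $\sigma\ge1$, Poisson summation shows that the bracket equals $\sqrt{2\pi}\sigma$ to one part in $10^8$, so they are Gaussian for all practical purposes. Both plates are unitary, so the $g_m$ are also orthonormal.

The grating sends frequency $u$ to the frequencies $u+k$, and the second plate aligns their phases. Thus

$$
G(u)=\sum_k|c_k|\,\hat w(u+k)\le1,\qquad|u|<\tfrac12 . \tag{15}
$$

Appendix B treats two designs:

- The sinusoidal grating $e^{1.4i\cos2\pi x}$ with $\sigma=1$ has $G>0.96$ and $\gamma^{-2}>0.933$. Its second plate is a staircase of quarter-wave steps.
- An explicit family of gratings has $G\to1$ uniformly as the fan-out $\sigma\to\infty$. Then $\|g-\operatorname{sinc}\|_2^2=2-2\int G\to0$.

### D. Diffraction at the edge of the aperture

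For the two-plate receiver, $H=\mathsf G-E$, where $E_{mn}=\langle g_m,(1-1_A)s_n\rangle$. Define the spill-over matrix $\Delta_{mn}=\langle s_m,(1-1_A)s_n\rangle$. Bessel's inequality gives $E^\dagger E\le\Delta$. Appendix A shows that

$$
0\le\Delta\le\tfrac12,\qquad\tau\equiv\operatorname{tr}\Delta\le1.03+0.21\ln N . \tag{16}
$$

If $G_0\equiv\inf G>2^{-1/2}$, the smallest singular value of $H$ is therefore at least $G_0-2^{-1/2}$. The identity $H^{-1}=\mathsf G^{-1}+H^{-1}E\,\mathsf G^{-1}$ then yields

$$
\|H^{-1}\|_F\le\sqrt{N\gamma}+\frac{\sqrt\tau}{G_0(G_0-2^{-1/2})},\qquad\text{so}\qquad S\ge(\gamma^{-2}-o(1))\,D_{\rm f}. \tag{17}
$$

Now fix $N$ and let $\sigma\to\infty$, so that $H\to I-\Delta$. The function $(1-z)^{-2}-1$ is convex and vanishes at zero. It is therefore at most $6z$ on $[0,\frac12]$, and it is superadditive on $[0,1)$. Applying these two facts to the eigenvalues of $\Delta$ gives

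$$
\lim_{\sigma\to\infty}S\ge\frac{N^4}{(N+6\tau)^2},\qquad\text{and, if }\tau<1,\qquad\lim_{\sigma\to\infty}S\ge\frac{N^4}{[N-1+(1-\tau)^{-2}]^2}. \tag{18}
$$

In vacuum, the two plates alone suffice asymptotically. Suppose that Alice does not precode and that Bob replaces each fiber by an ordinary unit-cell pixel. As $\sigma,N\to\infty$, the mode $w$ concentrates in its cell, and the mean of $|H_{nn}|$, which is at least $\int G-\sqrt{\tau/N}$, tends to 1. The mean transmissivity therefore tends to 1, and by power conservation the mean cross-talk tends to 0. Continuity of the rate (D1) then gives $M/D_{\rm f}\to1$.

## V. Precoded Beam Array and Atmospheric Turbulence

Turbulence multiplies the kernel in (1) by a random factor $\chi(\mathbf x,\mathbf u)$. We use the Kolmogorov model of [3,6], without the square-law approximation. We need only passivity, $\|T\|\le1$, and the second moments

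$$
\begin{aligned}
\mathbb E\,\chi(\mathbf x,\mathbf u)\chi^*(\mathbf x,\mathbf u')&=e^{-(l|\mathbf u-\mathbf u'|/\rho_0)^{5/3}/2},\\
\mathbb E\,\chi(\mathbf x,\mathbf u)\chi^*(\mathbf x',\mathbf u)&=e^{-(l|\mathbf x-\mathbf x'|/d\rho_0)^{5/3}/2},
\end{aligned}\tag{19}
$$

where $\rho_0=[1.09(2\pi/\lambda)^2C_n^2L]^{-3/5}$ is the coherence length. Since $\mathbb E\|T\|_F^2=D_{\rm f}$, the limit (4) holds on average, even with adaptive optics at both ends.

Bob keeps the fixed two-plate receiver and stops his aperture down to side $N$. We assume that Alice knows the current two-dimensional matrix $H$, for example from bright pilot pulses. The parties sort pulses by their publicly announced $\eta_j$, and so attain the ergodic rate $\mathbb E\sum_jr(\eta_j)$.

The difficulty is that $H$ can be nearly singular, so its second moments do not control $H^{-1}$. We avoid this by switching some pixels off. Let $\Lambda=N^2-\|H\|_F^2$ be the total power that the beams fail to deliver to the fibers. Appendix C shows that *every* realization has a set $\mathcal J$ for which

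$$
S\ge\big(N-\sqrt\Lambda\big)^2 . \tag{20}
$$

The right side is convex in $\Lambda$, so $\mathbb ES\ge(N-\sqrt{\mathbb E\Lambda})^2$. It remains to bound $\mathbb E\Lambda$.

First take $g_{\mathbf m}=s_{\mathbf m}$. Let $P_{\rm t}$ project onto Alice's beams and $P_{\rm r}$ onto the $s_{\mathbf m}$ with $\mathbf m\in\mathcal N$. Let $P$ project onto all the $s_{\mathbf m}$ with $\mathbf m\in\mathbb Z^2$, that is, onto spatial frequencies in $U$. With the stop in place, $\mathbb E\|T\|_F^2=N^2$, and so

$$
\mathbb E\Lambda\le\mathbb E\|(1-P)T\|_F^2+\mathbb E\|(P-P_{\rm r})T\|_F^2+\mathbb E\|T(1-P_{\rm t})\|_F^2 . \tag{21}
$$

Let $\mathbf X$ have density $s_{\mathbf 0}^2$, and put $\beta=\mathbb E\min(|X_1|,N)$. Let $\mathbf Z$ be an independent stable vector with $\mathbb Ee^{2\pi i\mathbf Z\cdot\mathbf y}=e^{-|\mathbf y|^{5/3}/2}$. Its coordinates have $\mathbb E|Z_1|=2^{-3/5}\Gamma(2/5)/\pi^2<0.15$. Finally, define

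$$
\kappa=\frac{l}{N\rho_0}\approx\frac{\lambda L}{l\rho_0}.
$$

We bound the three terms of (21) in turn.

1. By (19), the field that a point $\mathbf u$ produces in $A$ has a mean power spectrum equal to $N^2$ times the density of $\mathbf u+\mathbf X/N+(N/d)\kappa\mathbf Z$. A shift by $\mathbf v$ moves a uniform point out of $U$ with probability at most $\sum_i\min(1,|v_i|)$. The first term is thus at most $2N\beta+0.3\kappa N^2$.
2. Passivity gives $\|T^\dagger s_{\mathbf m}\|\le\|1_As_{\mathbf m}\|$, and $\sum_{\mathbf m\in\mathbb Z^2}s_{\mathbf m}(\mathbf x)^2=1$. The second term is thus at most $N^2-(N-\tau)^2$, which is at most $2N(\beta+\frac12)$ by (A1).
3. By (19), the mean intensity of beam $\mathbf n$ is the density of $\mathbf n+\mathbf X+\kappa N\mathbf Z$. A shift by $\mathbf v$ moves at most $N\sum_i\min(N,|v_i|+\frac12)$ grid points out of $A$. The third term is thus at most $2N(\beta+\frac12)+0.3\kappa N^2$.

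Adding these and using $\beta\le0.53+0.21\ln N$ from Appendix A gives

$$
\frac{\mathbb E\Lambda}{N^2}\le\varepsilon\equiv0.6\,\kappa+\frac{5.2+1.3\ln N}{N}.
$$

For general orthonormal $g_{\mathbf m}$, we have $\mathbb E\Lambda=\sum_{\mathbf m}\langle g_{\mathbf m},(1-\mathbb E\,TP_{\rm t}T^\dagger)g_{\mathbf m}\rangle$. The operator in this expression lies between 0 and 1. By the triangle inequality, replacing $s_{\mathbf m}$ with $g_{\mathbf m}$ therefore raises $\sqrt{\mathbb E\Lambda}$ by at most $N\delta$, where $\delta=\|g_{\mathbf 0}-s_{\mathbf 0}\|_2$. Whenever $\delta+\sqrt\varepsilon\le1$, we obtain

$$
\mathbb ES\ge N^2\big(1-\delta-\sqrt\varepsilon\big)^2 . \tag{22}
$$

The quantity $\delta$ does not depend on $N$, and it vanishes as $\sigma\to\infty$. By convexity, (5) also holds with $\mathbb EM$ and $\mathbb ES$ in place of $M$ and $S$.

## VI. Results

Equations (4), (5) and (22) give our main result.

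> *For every $\theta>0$ there is a fixed two-plate design for which the precoded beam array achieves*
> $$\mathbb EM\ge(1-\theta)D_{\rm f}$$
> *whenever $D_{\rm f}$ is large enough and $\lambda L/(l\rho_0)$ is small enough. No multiplexed system has $\mathbb EM>D_{\rm f}$.*

Within the paraxial model, both conditions hold for all sufficiently large apertures at any fixed $\lambda$, $L$ and $C_n^2$. In vacuum, (18) gives the sharper estimate $S\ge D_{\rm f}-O(\sqrt{D_{\rm f}}\ln D_{\rm f})$ for large fan-out.

For a finite comparison we use the parameters of [4,6]: aperture areas $0.005\pi$ m², $\lambda=1.55$ μm and $V=0.99$. Then $r(1)=0.3229$ for $V_1=V$, and $r(1)=0.3396$ for $V_1=1$. In both cases, setting $\mu=0.95$ in (2) shows that $r(\eta)/r(1)$ exceeds $0.47$, $0.68$ and $0.93$ at $\eta=0.484$, $0.697$ and $0.933$, respectively.

At $L=1$ km we have $D_{\rm f}=102.7$, $d=10.134$ and $N=10$. Appendix A gives $\tau<0.42$, so (18) yields $S>69.7$ for all sufficiently large $\sigma$. For azimuthal modes we use (6) with $m_0=18$ and $I_0(14.332)<1.79\times10^5$. For the flat-top array we use (8) with $n\le8$, since $8\times8$ is the largest optimal array reported in [6].

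**Table I.** Multiplexing gain $M$ in vacuum.

| System | $M$ at 1 km | $M/D_{\rm f}$ as $D_{\rm f}\to\infty$ |
|---|---|---|
| Azimuthal LG modes, ideal sorter | $\le37.8$ | $0$ |
| OGBA [4] | | $\le0.472$ |
| Flat-top array [6], any powers | $\le46.8$ for $n\le8$ | $\le0.8$ |
| **Precoded, lenslets** | $\ge47$ | $\ge0.47$ |
| **Precoded, sinusoidal grating** | | $\ge0.93$ |
| **Precoded, large fan-out** | $\ge68$ | $\to1$ |
| Any multiplexed system | $\le102.8$ | $\le1$ |

At 1 km the large-fan-out design is at least 2.5 dB above ideal azimuthal LG modes and at least 1.6 dB above the flat-top array. It is within 1.8 dB of the limit for all mode sets. The second margin is conservative, because (8) charges the flat-top array nothing for its cross-talk. Even the lenslet receiver outperforms ideal azimuthal LG modes at this range.

## VII. Discussion and Future Work

We draw three conclusions:

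1. The penalty found in [4,6] comes from detecting overlapping spots directly. Two fixed phase plates remove it asymptotically, and a sinusoidal grating already comes within 0.32 dB of the limit.
2. Azimuthal LG modes are not the right benchmark for a beam array. The precoded array surpasses them at 1 km, and its advantage grows at least in proportion to $\sqrt{D_{\rm f}}$.
3. In the deep near field, turbulence can be handled entirely at the transmitter. Adaptive optics at the receiver adds nothing to leading order.

The achievability arguments also apply to any coherent-state protocol whose rate is continuous and convex in $\eta$ and vanishes at $\eta=0$. Our optimality statement concerns parallel instances of a given protocol. It is not a claim to attain the QKD capacity [1].

The improvement has a cost in hardware. The two plates are themselves a fixed sorter for focused spots, and precoding needs phase-stable beams and accurate channel knowledge. We have not modeled insertion loss, estimation error or feedback delay. We have also not determined the smallest fan-out that attains $M\ge68$ at 1 km.

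The turbulence bound (22) is useful only for large arrays. At 1 km with $C_n^2=10^{-14}\ \mathrm m^{-2/3}$ and large fan-out, it guarantees $\mathbb ES\ge0.43D_{\rm f}$ for 0.5 m apertures, but almost nothing for the apertures of Table I. Sharper bounds for small arrays will probably require higher moments of the channel.

## Appendix A: Useful Bounds on the Spill-Over Matrix

Enlarging $A$ only decreases $\Delta$, so we take $A=[\frac12,N+\frac12]$.

Let $\psi=\sum_na_ns_n$, with $a_n=0$ outside $\{1,\dots,N\}$. For $|y|\le\frac12$, the map from $(a_j)$ to $(\psi(j+y))_{j\in\mathbb Z}$ is the Fourier multiplier $e^{2\pi iuy}$, $|u|\le\frac12$. Since $\cos2\pi uy\ge\cos\pi y\ge0$,

$$
|e^{2\pi iuy}-\cos\pi y|^2\le\sin^2\pi y .
$$

Parseval's identity then gives

$$
\sum_{j\notin\{1,\dots,N\}}|\psi(j+y)|^2\le\sum_{j\in\mathbb Z}|\psi(j+y)-a_j\cos\pi y|^2\le\|a\|^2\sin^2\pi y .
$$

Integrating over $y$ proves $\Delta\le\frac12$.

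The trace $\tau$ is the expected number of the points $n+X_1$, $1\le n\le N$, that fall outside $A$. Since $\Pr(|X_1|>z)\le2/(\pi^2z)$,

$$
\tau\le\beta+\tfrac12,\qquad\beta\le\int_0^N\min\Big(1,\frac2{\pi^2z}\Big)\mathrm dz\le0.53+0.21\ln N . \tag{A1}
$$

For $N=10$ we need a sharper value. With $t(z)=\int_z^\infty\operatorname{sinc}^2x\,\mathrm dx$, we have $\tau=2\sum_{j=0}^9t(j+\frac12)$. The first term is $t(\frac12)=\frac12-[\operatorname{Si}(\pi)-2/\pi]/\pi<0.1132$. At half-integers, two integrations by parts leave a negative remainder and give

$$
t(z)\le\frac1{2\pi^2z}+\frac1{4\pi^4z^3}.
$$

Hence $\tau<2(0.1132+0.1149+0.0011)<0.459$. The actual aperture at 1 km extends a further $0.067$ on each side. This recovers at least $0.067\operatorname{sinc}^2(0.567)>0.02$ from each of the two outermost spots, so $\tau<0.42$.

## Appendix B: Transfer Functions of the Receivers

*Lenslets.* Here $G(u)=\int g(x)\cos(2\pi ux)\,\mathrm dx$. With $I=\frac{\sqrt\pi}2\operatorname{Erf}(1)=0.746824$, we have $G(0)^2=\sqrt{8/\pi}\,I^2=0.89003$. The probability density $g/G(0)$ has second moment $v=(1-e^{-1}/I)/8=0.063426$. Because $\cos\sqrt z$ is convex on $[0,\pi^2]$, Jensen's inequality gives $G(u)\ge G(0)\cos(2\pi u\sqrt v)$. Therefore

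$$
\frac1\gamma\ge G(0)^2\,\frac{\pi\sqrt v}{\tan(\pi\sqrt v)}>0.696 .
$$

*Sinusoidal grating.* Here $c_k=i^{|k|}J_{|k|}(1.4)$. To relative accuracy $10^{-8}$,

$$
G(u)=(2\pi)^{-1/4}e^{-u^2/4}\sum_kJ_{|k|}(1.4)\,e^{-k^2/4}\cosh(ku/2).
$$

All terms are positive. We keep those with $|k|\le3$, for which $J_{|k|}(1.4)=0.56686,\ 0.54195,\ 0.20736,\ 0.05050$, and use $\cosh z\ge1+z^2/2$. For $|u|\le\frac12$ this gives

$$
G(u)\ge0.994\,e^{-u^2/4}(1+0.12u^2)\ge0.994\,e^{-0.132u^2}>0.96 .
$$

Convexity of the exponential then gives $\gamma\le0.994^{-2}[1+(e^{0.066}-1)/3]<1.0352$, so $\gamma^{-2}>0.933$.

*Large fan-out.* We use a ray-mapping design in the manner of [16]. Let $F$ be the standard normal distribution function. On $|x|<\frac12$, take the grating $e^{2\pi i\sigma\varphi(x)}$ with

$$
\varphi(x)=-F'\big(F^{-1}(x+\tfrac12)\big),\qquad\text{so that}\qquad\varphi'(x)=F^{-1}(x+\tfrac12).
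$$

The integral $c_k=\int e^{2\pi i[\sigma\varphi(x)-kx]}\mathrm dx$ has one stationary point, at which $\varphi''=1/F'(k/\sigma)$. Away from that point the derivative of the phase is monotone and at least of order $\sigma$ in magnitude, so van der Corput's lemma bounds the remaining contribution by $O(1/\sigma)$. For any fixed $z$, stationary phase therefore gives

$$
|c_k|=\sqrt{F'(k/\sigma)/\sigma}+O(1/\sigma),
$$

uniformly for $|k|\le z\sigma$. In the same range, $\hat w(u+k)=(1+o(1))\sqrt{F'(k/\sigma)/\sigma}$, uniformly for $|u|\le\frac12$. These terms of (15) form a Riemann sum, so $\liminf_{\sigma\to\infty}\inf_uG(u)\ge F(z)-F(-z)$. Letting $z\to\infty$ proves that $G\to1$ uniformly.

## Appendix C: Selection of the Active Pixels

We prove (20) by averaging over subsets with determinant weights. This is the volume-sampling method of numerical linear algebra; see [17].

Put $n=N^2$ and $K=HH^\dagger$, so that $0\le K\le I$ and $\operatorname{tr}K=n-\Lambda$. We may assume $\Lambda<n$. The sum $W_k=\sum_{|\mathcal J|=k}\det K_{\mathcal J}$ is the $k$th elementary symmetric polynomial of the eigenvalues $\lambda_i$ of $K$. Since $\lambda_i\le1$,

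$$
kW_k=\sum_{|\mathcal B|=k-1}\Big(\prod_{i\in\mathcal B}\lambda_i\Big)\sum_{i\notin\mathcal B}\lambda_i\ \ge\ (n-\Lambda-k+1)\,W_{k-1}. \tag{C1}
$$

Set $q=\lfloor\sqrt{n\Lambda}\rfloor+1$ and $k=n+1-q$. Then $\Lambda<q\le n$, and induction on (C1) shows that $W_0,\dots,W_k>0$.

For nonsingular $K_{\mathcal J}$, Cramer's rule gives $\det K_{\mathcal J}\operatorname{tr}K_{\mathcal J}^{-1}=\sum_{j\in\mathcal J}\det K_{\mathcal J\setminus j}$. The sum of this quantity over all nonsingular sets of size $k$ is at most $qW_{k-1}$, while the weights $\det K_{\mathcal J}$ sum to $W_k$. Some such set therefore has

$$
\operatorname{tr}K_{\mathcal J}^{-1}\le\frac{qW_{k-1}}{W_k}\le\frac{kq}{q-\Lambda}.
$$

By (10),

$$
S\ge k\Big(1-\frac\Lambda q\Big)\ge\big(n-\sqrt{n\Lambda}\big)\big(1-\sqrt{\Lambda/n}\big)=\big(N-\sqrt\Lambda\big)^2 .
$$

## Appendix D: Decoy-State Key Rate with Cross-Talk

Let each of a channel's two detectors click spuriously with probability $p_{\rm d}$. Cross-talk of at least $\xi\mu$ photons, shared between the detectors, gives $p_{\rm d}\ge1-e^{-\xi\mu/2}$. Put $a=1-e^{-\eta\mu}$, $b=2p_{\rm d}e^{-\eta\mu}$ and $Y=\eta+2(1-\eta)p_{\rm d}$. With ideal error correction, the rate of [4, Appendix C] and [12] is the positive part of

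$$
(1-p_{\rm d})\left\{2p_{\rm d}e^{-\mu}+\mu e^{-\mu}\,Y\,C\Big(\frac{V_1\eta}Y\Big)-(a+b)\Big[1-C\Big(\frac{Va}{a+b}\Big)\Big]\right\}. \tag{D1}
$$

Let $R_0\le\eta\,r(1)$ be the value of (D1) at $p_{\rm d}=0$, which is the expression maximized in (2).

The function $C(z)$ is a power series in $z^2$ with positive coefficients and no constant term. Hence $C(sz)\le s^2C(z)$ for $0\le s\le1$. Together with $2p_{\rm d}e^{-\mu}\le b$ and $\eta\le Y$, this bounds the braces in (D1) by

$$
R_0-C(V)\,\frac{ab}{a+b}.
$$

From $1-e^{-z}\ge ze^{-z}$ and $\eta+\xi\le1$, we have $a\ge\eta\mu e^{-\mu}$ and $b\ge\xi\mu e^{-\mu}$. The first of these also implies $R_0\le C(V)\,\eta\mu e^{-\mu}$. Since $ab/(a+b)$ increases in both arguments,

$$
C(V)\frac{ab}{a+b}\ge C(V)\,\eta\mu e^{-\mu}\frac{\xi}{\eta+\xi}\ge R_0\,\frac{\xi}{\eta+\xi}.
$$

The braces are therefore at most $R_0\,\eta/(\eta+\xi)$, which proves (3).
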